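\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vQ}{\mathbf{Q}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Div}{\mathrm{div}_x}
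\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\intO}[1]{\int_{\Omega} #1 \dx}
\newcommand{\intT}[1]{\int_{\Tor} #1 \dx}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Ov}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{trace}


\begin{document}

\title[Compatibility of dissipative solutions]{Compatibility of dissipative solutions to the Euler system via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breit, Feireisl, and Hofmanov\'a showed that the turbulent defects of a dissipative solution to the isentropic Euler system vanish if the solution is continuously differentiable, or if it has Besov regularity above $1/3$ and a one--sided Lipschitz velocity. We give a short self--contained proof. The convective and pressure commutators are not estimated: they are non--negative, and we count them as part of the defect. It turns out that Besov regularity is needed for the density only.
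\end{abstract}

\maketitle

\section{Introduction}
\label{I}

The density $\vr = \vr(t,x)$ and the momentum $\vm = \vr \vu$ of an isentropic gas obey the \emph{Euler system}
\begin{equation} \label{i1}
\begin{split}
\partial_t \vr + \Div \vm &= 0, \\
\partial_t \vm + \Div \left( \frac{\vm \otimes \vm}{\vr} \right) + \Grad p(\vr) &= 0,
\end{split}
\end{equation}
where $p(\vr) = a \vr^\gamma$, $a > 0$, $\gamma > 1$. The gas is confined to a bounded domain $\Omega \subset R^d$, with
\begin{equation} \label{i2}
\vm \cdot \vn|_{\partial \Omega} = 0, \quad \vr(0,\cdot) = \vr_0, \quad \vm(0,\cdot) = \vm_0.
\end{equation}
The energy density and the initial energy are
\[
E(\vr,\vm) = \frac12 \frac{|\vm|^2}{\vr} + P(\vr), \quad P = \frac{p}{\gamma - 1}, \quad E_0 = \intO{E(\vr_0,\vm_0)} < \infty.
\]

The \emph{dissipative solutions} of Breit, Feireisl, and Hofmanov\'a \cite{BFH} satisfy \eqref{i1} up to a positive semi--definite stress $\fR$ in the momentum equation. The main result of \cite{BFH} is \emph{compatibility}: away from vacuum, regularity forces $\fR = 0$. It is stated for $C^1$ solutions in \cite[Theorem 4.3]{BFH}. In \cite[Theorem 4.5]{BFH} it is extended, on a cube, to bounded solutions of class $B^{\alpha,\infty}_3$, $\alpha > \frac13$, with a one--sided Lipschitz velocity. We prove both statements. The simplification concerns the second one, where the difficulty lies.

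The argument of \cite{BFH} has two stages. An energy equality is obtained first, and Gronwall's lemma is applied afterwards. The energy equality is taken from Feireisl et al.\ \cite{FGSW}, where the system is mollified and four remainders are shown to vanish by the method of Constantin, E, and Titi \cite{CET}. Gwiazda et al.\ \cite{GMS} treat such remainders together through a Taylor expansion of the flux. These results concern the case $\fR = 0$ without boundary, so they must still be adapted to the defect, to the walls, and to the initial time.

Here we apply Gronwall's lemma \emph{before} removing the mollification. The convective and pressure commutators are then non--negative stresses controlled by the energy lost in averaging. These are the only two properties of $\fR$ that are ever used, so we add the commutators to $\fR$ and need not show that they are small. A single error is left, the covariance of $\vr$ and $\vu$, and H\"older's inequality disposes of it. As this error contains an increment of the density, the critical exponent $\frac13$ suffices for the velocity. This matters at the walls, since odd reflection does not in general preserve a higher exponent. Nor do we have to give a meaning to the product $\Grad \vu : \fR$.

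The tools are known. The computation in Section \ref{G} is a form of the relative energy method of Dafermos \cite{Daf}. It was combined with one--sided bounds by Feireisl and Kreml \cite{FK}, and with mollified test functions by Feireisl, Ghoshal, and Jana \cite{FGJ}, who obtained uniqueness for $\alpha > \frac12$. Positivity of filtered stresses is familiar in turbulence modelling, see Vreman et al.\ \cite{VGK}; see also Inversi \cite{Inv} for the sign of the energy dissipation of compressible flows with bounded variation. The covariance estimate goes back to \cite{CET}. The use of the sign of $\fR$ and the reflection of the cube are as in \cite{BFH}, where the latter is attributed to Ebin \cite{EB}.

We recall the definition in Section \ref{D}. Section \ref{G} contains the Gronwall argument and the $C^1$ case. The cube is reflected in Section \ref{R}, and the proof is completed in Section \ref{B}. Section \ref{V}, which is not needed for the results of \cite{BFH}, removes the Besov hypothesis on the velocity.

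\section{Dissipative solutions}
\label{D}

We write $\mathcal{M}^+$ for finite measures with non--negative, or positive semi--definite, values.

\begin{Definition} \label{DD1}
A pair
\[
\vr \in C_{\rm weak}([0,T]; L^\gamma(\Omega)), \ \vr \geq 0, \quad
\vm \in C_{\rm weak}([0,T]; L^{\frac{2\gamma}{\gamma+1}}(\Omega;R^d))
\]
with initial value $[\vr_0,\vm_0]$ is a \emph{dissipative solution} of \eqref{i1}, \eqref{i2} if there are
\[
\fR_v \in L^\infty(0,T; \mathcal{M}^+(\Ov\Omega; R^{d \times d}_{\rm sym})), \quad
\fR_p \in L^\infty(0,T; \mathcal{M}^+(\Ov\Omega)), \quad \fR \equiv \fR_v + \fR_p \Id,
\]
with the following properties. First,
\begin{align}
\label{D1}
\left[ \intO{\vr \varphi} \right]_{t=0}^{t=\tau} &= \int_0^\tau \intO{\big[ \vr \partial_t \varphi + \vm \cdot \Grad \varphi \big]} \dt, \\
\label{D2}
\left[ \intO{\vm \cdot \bfphi} \right]_{t=0}^{t=\tau} &= \int_0^\tau \intO{\Big[ \vm \cdot \partial_t \bfphi + \Big( \frac{\vm \otimes \vm}{\vr} + p(\vr) \Id \Big) : \Grad \bfphi \Big]} \dt \\
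&\quad + \int_0^\tau \int_{\Ov\Omega} \Grad \bfphi : \D \fR \dt \nonumber
\end{align}
for all $0 < \tau < T$ and all $\varphi, \bfphi \in C^1_c([0,T) \times \Ov\Omega)$ with $\bfphi \cdot \vn|_{\partial\Omega} = 0$. Second,
\begin{equation} \label{D3}
\intO{E(\vr,\vm)} + \frac12 \int_{\Ov\Omega} \D \tr[\fR_v] + \frac{1}{\gamma-1} \int_{\Ov\Omega} \D \fR_p \leq E_0
\quad \mbox{for a.a.}\ t \in (0,T).
\end{equation}
\end{Definition}

\begin{Remark}
In \cite[Definition 4.1]{BFH} the left--hand side of \eqref{D3} is required to be non--increasing, starting from the initial energy. We use only the consequence \eqref{D3}. (The factor $\frac12$ in $E_0$ is missing in \cite[Remark 4.2]{BFH}, evidently by a misprint.)
\end{Remark}

With $\kappa = \max\{2, d(\gamma-1)\}$, inequality \eqref{D3} gives
\begin{equation} \label{D4}
0 \leq \int_{\Ov\Omega} \D \tr[\fR] \leq \kappa \left( E_0 - \intO{E(\vr,\vm)} \right)
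\quad \mbox{for a.a.}\ t \in (0,T).
\end{equation}
Hence both defects vanish as soon as no energy is lost.

\section{The energy gap}
\label{G}

Let $\Omega$ be a bounded $C^1$ domain or a flat torus. Consider $r > 0$, $\vM$, $\vV$ of class $C^1([0,\tau] \times \Ov\Omega)$, with $\vM$ and $\vV$ tangent to $\partial\Omega$. They play the role of density, momentum, and velocity, but we allow a mismatch
\[
\vQ = \vM - r \vV.
\]
Suppose that, for some $\fS \in L^\infty(0,\tau; \mathcal{M}^+(\Ov\Omega; R^{d \times d}_{\rm sym}))$,
\begin{equation} \label{G1}
\begin{split}
\partial_t r + \Div \vM &= 0, \\
\partial_t \vM + \Div \big( \vM \otimes \vV + \vV \otimes \vM - r \vV \otimes \vV + p(r) \Id + \fS \big) &= 0
\end{split}
\end{equation}
in the sense of \eqref{D1}, \eqref{D2}. We define the \emph{energy gap}
\[
G(t) = E_0 - \intO{e(t,\cdot)}, \qquad e = \vM \cdot \vV - \frac12 r |\vV|^2 + P(r).
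\]

Test the second equation with $\vV$, using $\Grad p(r) = r \Grad P'(r)$, and multiply the first one by $P'(r) - \frac12 |\vV|^2$. This yields
\begin{align*}
\frac{\D}{\D t} \intO{\vM \cdot \vV} &= \intO{\Big[ \vM \cdot \partial_t \vV + \vM \cdot \Grad \frac{|\vV|^2}{2} - r \vV \cdot \Grad P'(r) \Big]} \\
&\quad + \intO{\vQ \cdot (\vV \cdot \Grad) \vV} + \int_{\Ov\Omega} \Grad \vV : \D \fS, \\
\frac{\D}{\D t} \intO{\Big[ P(r) - r \frac{|\vV|^2}{2} \Big]} &= \intO{\Big[ - r \vV \cdot \partial_t \vV - \vM \cdot \Grad \frac{|\vV|^2}{2} + \vM \cdot \Grad P'(r) \Big]}.
\end{align*}
The sum reads
\begin{equation} \label{G2}
- G' = \int_{\Ov\Omega} \Grad \vV : \D \fS + \intO{\vQ \cdot \vA}, \qquad
\vA \equiv \partial_t \vV + (\vV \cdot \Grad) \vV + \Grad P'(r).
\end{equation}
Denote by $\mathbb{D} \vV$ the symmetric part of $\Grad \vV$, and assume that for a.a.\ $t$
\begin{equation} \label{G3}
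\mathbb{D} \vV + \ell(t) \Id \geq 0, \quad \int_{\Ov\Omega} \D \tr[\fS] \leq \kappa G,
\quad \mbox{where}\ 0 \leq \ell \in L^1(0,\tau).
\end{equation}
As $\fS \geq 0$, the first integral in \eqref{G2} is at least $-\kappa \ell G$. Gronwall's lemma now gives the following estimate.

\begin{Lemma} \label{GL1}
Under the hypotheses \eqref{G1} and \eqref{G3},
\[
\sup_{[0,\tau]} G \leq \exp\big( \kappa \|\ell\|_{L^1(0,\tau)} \big) \left( G(0) + \int_0^\tau \intO{|\vQ| \, |\vA|} \dt \right).
\]
\end{Lemma}

If a dissipative solution is of class $C^1$, then \eqref{D1} implies $\vm \cdot \vn|_{\partial\Omega} = 0$. If also $\vr > 0$, we may take $[r,\vM,\vV,\fS] = [\vr,\vm,\vu,\fR]$ for any $\tau < T$. Here $\vQ = 0$, $G(0) = 0$, and \eqref{G3} holds with a constant $\ell$ by \eqref{D4}. Thus $G = 0$ and $\fR = 0$. In this special case the argument is that of \cite{BFH}, and we recover \cite[Theorem 4.3]{BFH}.

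\begin{Theorem} \label{GT1}
Let $[\vr,\vm]$ be a dissipative solution in a bounded $C^1$ domain $\Omega$. If $\vr, \vm \in C^1([0,T) \times \Ov\Omega)$ and $\vr \geq \underline{\vr} > 0$, then $\fR_v = \fR_p = 0$, and \eqref{i1}, \eqref{i2} hold in the classical sense.
\end{Theorem}

\section{Reflection}
\label{R}

From now on $\Omega$ is the cube $(-1,1)^d$, which we translate to $(0,2)^d$. We consider a dissipative solution such that
\begin{equation} \label{R1}
\vr, \vm \in L^\infty((0,T) \times \Omega), \quad \vr \geq \underline{\vr} > 0,
\end{equation}
and such that $\vu = \vm/\vr$ satisfies the \emph{one--sided Lipschitz condition}: for some $\lambda \in L^1(0,T)$,
\begin{equation} \label{R2}
\int_0^T \intO{\Big( - (\xi \cdot \vu) (\xi \cdot \Grad \varphi) + \lambda |\xi|^2 \varphi \Big)} \dt \geq 0
\end{equation}
for all $\xi \in R^d$ and $0 \leq \varphi \in C^1_c((0,T) \times \Omega)$. We may assume $\lambda \geq 0$. By weak continuity, the bounds \eqref{R1} hold at every $t \in [0,T]$.

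Let $\sigma$ range over the diagonal matrices with diagonal entries $\pm 1$. We extend the solution to the torus $\Tor = R^d / (4 \mathbb{Z})^d$ by
\[
\vr(t,\sigma x) = \vr(t,x), \quad \vu(t,\sigma x) = \sigma \vu(t,x),
\]
and we replace $\fR$ by $\sum_\sigma \sigma (\sigma_\# \fR) \sigma$ and $E_0$ by $2^d E_0$, where $\sigma_\#$ is the push--forward. For periodic $\varphi$, $\bfphi$, the functions $\sum_\sigma \varphi(t,\sigma x)$ and $\sum_\sigma \sigma \bfphi(t,\sigma x)$ are admissible test functions on the cube, because the $i$-th component of the latter is odd and $4$-periodic in $x_i$. Consequently \eqref{D1}, \eqref{D2}, and \eqref{D4} hold on $\Tor$. The one--sided bound survives as well, thanks to impermeability.

\begin{Lemma} \label{RL1}
For a.a.\ $t$, and for all $x, y$ outside a null subset of $R^d$ with $|x - y| < 1$,
\[
(\vu(t,x) - \vu(t,y)) \cdot (x - y) \geq - \lambda(t) |x - y|^2.
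\]
\end{Lemma}

\begin{proof}
Put $\vw = \vu + \lambda(t) x$. By \eqref{R2}, for a.a.\ $t$ the spatial mollifications of $\vw(t,\cdot)$ have a non--negative symmetric gradient in the interior of the cube. Hence $\vw(t,\cdot)$ is monotone on the set of its Lebesgue points in $\Omega$.

We claim that $w_i \geq 0$ a.e.\ in $(0,T) \times \Omega$, say for $i = 1$. Write $x = (x_1,x')$. By \eqref{R1} we may test \eqref{D1} with the Lipschitz function $\psi(t,x') (1 - x_1/\delta)_+$, where $\psi$ is smooth and compactly supported. It follows that the bounded functions
\[
\mu_\delta(t,x') = \frac1\delta \int_0^\delta m_1(t,x_1,x') \, \D x_1
\]
tend to zero as $\delta \to 0$ in distributions, and therefore weakly-(*) in $L^\infty$. On the other hand, $u_1 \leq w_1$, and $w_1$ is non--decreasing in $x_1$ by \eqref{R2}. Thus, for a.a.\ $s \in (0,2)$ and all $\delta < s$,
\[
\mu_\delta(t,x') \leq \underline{\vr} \, w_1(t,s,x') \quad \mbox{a.e.\ on}\ N_s = \{ (t,x') : w_1(t,s,x') < 0 \}.
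\]
Integrating over $N_s$ and letting $\delta \to 0$, we see that $N_s$ is null. This proves the claim.

As $\vw(t,\sigma x) = \sigma \vw(t,x)$, we get for Lebesgue points $x, y \in \Omega$ and any $\sigma$, $\sigma'$
\[
\begin{split}
(\vw(\sigma x) - \vw(\sigma' y)) \cdot (\sigma x - \sigma' y) &= (\vw(x) - \vw(y)) \cdot (x - y) \\
&\quad + \sum_{i=1}^d (1 - \sigma_i \sigma_i') \big( w_i(x) y_i + w_i(y) x_i \big) \geq 0.
\end{split}
\]
This is the desired inequality in $(-2,2)^d$. The same reasoning applies at every vertex of $\Omega$, and any two points at distance less than $1$ lie in a common cube $k + (-2,2)^d$, $k \in (2\mathbb{Z})^d$.
\end{proof}

\section{Solutions with Besov regularity}
\label{B}

Let $\mathcal{O} = (0,T) \times \Omega$. A function $f \in L^3(\mathcal{O})$ belongs to $B^{\alpha,\infty}_3(\mathcal{O})$ if
\[
\| f(\cdot + Z) - f \|_{L^3(\mathcal{O} \cap (\mathcal{O} - Z))} \lesssim |Z|^\alpha \quad \mbox{for}\ Z \in R^{1+d}.
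\]
In addition to \eqref{R1}, \eqref{R2}, we now assume
\begin{equation} \label{B1}
\vr \in B^{\alpha,\infty}_3(\mathcal{O}) \ \mbox{for some}\ \alpha > \tfrac13, \qquad \vu \in B^{1/3,\infty}_3(\mathcal{O}; R^d).
\end{equation}

Fix $\tau < T$ and a smooth probability density $\eta$ compactly supported in the half ball $H = \{ Z = (s,z) : |Z| < 1,\ s > 0 \}$. For $0 < \ep < \min\{1, T - \tau\}$ and $X = (t,x) \in [0,\tau] \times \Tor$ set
\[
\av{f}(X) = \int_H f(X + \ep Z) \eta(Z) \, \D Z,
\]
with the usual interpretation if $f$ is a measure. We apply Lemma \ref{GL1} on $\Tor$ to
\[
r = \av{\vr}, \quad \vM = \av{\vm}, \quad \vV = \av{\vu}, \quad \ell = \av{\lambda}.
\]
Lemma \ref{RL1} gives $\mathbb{D} \vV + \ell \Id \geq 0$, and $\|\ell\|_{L^1(0,\tau)} \leq \|\lambda\|_{L^1(0,T)}$. The constants implicit in $\lesssim$ are independent of $\ep$.

\medskip

\noindent\emph{The stress.} The averaged equations are exactly \eqref{G1}, with
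\[
\fS = \Sigma + \Pi \Id + \av{\fR}, \quad
\Sigma(X) = \big\langle \vr \, (\vu - \vV(X)) \otimes (\vu - \vV(X)) \big\rangle (X), \quad
\Pi = \av{p(\vr)} - p(r).
\]
Clearly $\Sigma \geq 0$, while $\Pi \geq 0$ by Jensen's inequality. Moreover, expanding the square,
\begin{equation} \label{B2}
\frac12 \tr[\Sigma] + \frac{\Pi}{\gamma - 1} = \av{E(\vr,\vm)} - e.
\end{equation}
Together with the average of \eqref{D4}, this gives
\[
\intT{\tr[\fS]} \leq \kappa \intT{\big( \av{E(\vr,\vm)} - e \big)} + \kappa \left( E_0 - \intT{\av{E(\vr,\vm)}} \right) = \kappa G.
\]
Thus \eqref{G3} holds.

\medskip

\noindent\emph{The mismatch.} Let
\[
\omega_f(X) = \left( \int_H |f(X + \ep Z) - f(X)|^3 \, \D Z \right)^{1/3}.
\]
Neither the covariance $\vQ = \av{\vr \vu} - \av{\vr} \av{\vu}$ nor the derivatives of $r$ and $\vV$ change if constants are subtracted from $\vr$ and $\vu$. Subtracting their values at $X$ and using \eqref{R1}, we find
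\[
|\vQ| \lesssim \omega_\vr \, \omega_\vu, \qquad |\vA| \lesssim \ep^{-1} (\omega_\vr + \omega_\vu).
\]
With norms taken over $(0,\tau) \times \Tor$ and with $X, Y \in (0,T) \times \Tor$, we have
\[
\| \omega_f \|_{L^3}^3 \leq \ep^{-d-1} \iint_{{\rm dist}(X,Y) < \ep} |f(X) - f(Y)|^3 \, \D X \, \D Y.
\]
Folding $\Tor$ back onto the cube preserves $\vr$ and does not increase distances. For $f = \vr$ the double integral is therefore at most $4^d$ times the same integral over $\mathcal{O} \times \mathcal{O}$, and $\|\omega_\vr\|_{L^3} \lesssim \ep^\alpha$. For $f = \vu$, pairs in the same copy of the cube contribute $O(\ep)$ to the right--hand side by \eqref{B1}. So do the other pairs, since $\vu$ is bounded and $x$ must then be within $\ep$ of a face. Hence $\|\omega_\vu\|_{L^3} \lesssim \ep^{1/3}$, and H\"older's inequality yields
\begin{equation} \label{B3}
\int_0^\tau \intT{|\vQ| \, |\vA|} \dt \lesssim \ep^{\alpha} \, \ep^{1/3} \, \ep^{1/3 - 1} = \ep^{\alpha - 1/3} \to 0.
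\end{equation}

\medskip

\noindent\emph{The initial time.} By \eqref{R1}, $U = [\vr,\vm]$ ranges in a compact convex set on which $E$ is smooth and uniformly convex. In view of \eqref{D4}, for a.a.\ $t$,
\[
\begin{split}
\| U(t) - U_0 \|_{L^2}^2 &\lesssim \intT{\big[ E(U(t)) - E(U_0) - E'(U_0) \cdot (U(t) - U_0) \big]} \\
&\leq - \intT{E'(U_0) \cdot (U(t) - U_0)}.
\end{split}
\]
The last integral tends to zero with $t$ by weak continuity. Consequently the uniformly bounded functions $[r,\vM,\vV](0,\cdot)$ converge to $[\vr_0,\vm_0,\vm_0/\vr_0]$ in $L^2(\Tor)$, and $G(0) \to 0$ as $\ep \to 0$.

\medskip

Lemma \ref{GL1} now shows that $G \to 0$ uniformly on $[0,\tau]$. By \eqref{D4} and \eqref{B2},
\[
0 \leq E_0 - \intT{\av{E(\vr,\vm)}} \leq G.
\]
Letting $\ep \to 0$ we get $\intT{E(\vr,\vm)} = E_0$ for a.a.\ $t < \tau$. As $\tau < T$ is arbitrary, we may return to the cube and read off the conclusion from \eqref{D3}.

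\begin{Theorem} \label{BT1}
Let $[\vr,\vm]$ be a dissipative solution in $\Omega = (-1,1)^d$ satisfying \eqref{R1}, \eqref{R2}, and \eqref{B1}.

Then $\fR_v = \fR_p = 0$. In particular, $[\vr,\vm]$ is a weak solution of the Euler system, and its energy equals $E_0$ for a.a.\ $t \in (0,T)$.
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 4.5]{BFH}. Besides \eqref{R1} and \eqref{R2}, that theorem assumes $\vr, \vm, \vu \in B^{\alpha,\infty}_3(\mathcal{O})$, $\alpha > \frac13$, which implies \eqref{B1}. It also assumes $\vr, \vm \in L^\infty(0,T; B^{\beta,\infty}_q(\Omega))$ for some $\beta > 0$, $q > 1$, which we have not used.
\end{Remark}

\section{Regularity of the velocity}
\label{V}

We finish by showing that the condition on $\vu$ in \eqref{B1} follows from \eqref{R1} and \eqref{R2}. Fix $t$ as in Lemma \ref{RL1}, and let $\vV$ now be a spatial mollification of $\vu(t,\cdot)$ on $\Tor$, so that $\mathbb{D} \vV + \lambda(t) \Id \geq 0$.

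Monotone maps have locally bounded variation, see Alberti and Ambrosio \cite{AA}. On the torus this can be checked directly. The matrix $B = 2 \Id + \Grad \vV / (1 + \lambda(t))$ satisfies $B \xi \cdot \xi \geq |\xi|^2$. Its determinant is thus positive and its singular values are at least $1$, whence $\|B\| \leq \det B$ in the operator norm. Minors of a periodic gradient have zero mean, so $\intT{\det B} = 2^d |\Tor|$. Therefore
\begin{equation} \label{V1}
\| \Grad \vV \|_{L^1(\Tor)} \lesssim 1 + \lambda(t), \qquad
\| \vu(t,\cdot + z) - \vu(t,\cdot) \|_{L^1(\Tor)} \lesssim (1 + \lambda(t)) |z|.
\end{equation}

For increments in time, put $K = \frac12 \intT{\vr |\vu|^2}$. Test \eqref{D2} with $\vV$ and \eqref{D1} with $\frac12 |\vV|^2$ between $t$ and $t + h < T$. By \eqref{R1}, \eqref{V1}, \eqref{D4}, and the sign of $\fR$,
\[
\left[ K - \frac12 \intT{\vr |\vu - \vV|^2} \right]_t^{t+h}
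= \left[ \intT{\Big( \vm \cdot \vV - \frac12 \vr |\vV|^2 \Big)} \right]_t^{t+h} \geq - C h (1 + \lambda(t)).
\]
Letting $\vV \to \vu(t,\cdot)$, we obtain
\[
\frac{\underline{\vr}}{2} \, \| \vu(t+h,\cdot) - \vu(t,\cdot) \|^2_{L^2(\Tor)} \leq K(t+h) - K(t) + C h (1 + \lambda(t)).
\]
Since $K$ is bounded, the integral of the right--hand side over $t \in (0,T-h)$ is $O(h)$. As $\vu$ is bounded, this estimate and \eqref{V1} give $\vu \in B^{1/3,\infty}_3(\mathcal{O};R^d)$. Theorem \ref{BT1} thus takes the following stronger form.

\begin{Corollary}
Let $[\vr,\vm]$ be a dissipative solution in $\Omega = (-1,1)^d$ satisfying \eqref{R1} and \eqref{R2}. If $\vr \in B^{\alpha,\infty}_3((0,T) \times \Omega)$ for some $\alpha > \frac13$, then $\fR_v = \fR_p = 0$, and the energy equals $E_0$ for a.a.\ $t \in (0,T)$.
\end{Corollary}

\end{document}
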